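# Counting the resonances and anti-resonances of $n$ coupled Duffing oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the resonances of a chain of $n$ Duffing oscillators with damping $d$, driven weakly and periodically at one end. The analysis treats the full equations of motion and is uniform in $n$. When $n^2d$ is small, the driven oscillator has exactly $n$ resonances and $n-1$ anti-resonances. When $n^2d$ is large this rule fails, and we determine the number of lost peaks asymptotically. For long chains the number of resonances obeys the arccosine law $N\sim(2n/\pi)\arccos\big(nd/(v_*\ln C_*n)\big)$, where $v_*$ is the largest group velocity and $C_*$ is explicit. Past the point $nd=v_*\ln (C_*n)$, exactly one resonance remains.

## 1 Introduction

An undamped chain of $n$ linear oscillators, driven at one end, has $n$ resonances at the driven site, separated by $n-1$ anti-resonances [1,2]. Jothimurugan, Thamilmaran, Rajasekar and Sanjuán [3] found the same pattern in damped Duffing chains. They derived approximate amplitude equations for $n=2$ and studied longer chains by numerical and circuit simulation. They also observed that the secondary peaks fade as $n$ grows, until the curve appears to have a single peak.

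Later work has treated two oscillators with nonlinear damping [4] and the numerical continuation of anti-resonances [5]. Criteria for the existence of periodic responses are given in [6]. Garrido, Komorowski, Lebowitz and Olla [7] constructed periodic states uniformly in the length of a boundary-damped anharmonic chain. They assume that the anharmonic potentials have bounded second derivatives and that no harmonic of the force lies in the pass band. In linear structural dynamics, the mean-value method describes the mean line and the envelopes of a response curve [8,9]. The mean spacing of maxima of random room responses is also classical [10]. To our knowledge, the number of maxima for a damped chain has not been determined as a function of $n$ and $d$, even in the linear case.

Why does this number matter? Modes are commonly identified by counting peaks, so one needs to know when the count is right and which modes it misses. We prove the rule of [3] for $d\lesssim n^{-2}$, show that this order is sharp, and find the laws that replace it for stronger damping.

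The closed form of the linear response is standard [2]. Its splitting into a semi-infinite part and a reflection is the idea behind [8], and fixed-point constructions in time harmonics are also standard (see [7]). The new ingredient is a comparison of the slopes of the two parts that is uniform up to the band edges and survives the nonlinearity.

## 2 Periodically driven $n$-coupled systems

The equations of motion are those of [3]:
$$\ddot x_j+d\dot x_j+\omega_0^2x_j+\beta x_j^3+\delta(2x_j-x_{j-1}-x_{j+1})=f\cos\omega t\;\mathbf 1_{j=1},\qquad 1\le j\le n,\tag{1}$$
with $x_0=x_1$ and $x_{n+1}=x_n$. Here $d,f>0$ and $\beta$ has either sign. Fix $\omega_0,\delta>0$ and put
$$\omega_u=\sqrt{\omega_0^2+4\delta},\qquad v_*=\frac{\omega_u-\omega_0}{2},\qquad C_*=8\sqrt{\frac{\omega_0}{\omega_0+\omega_u}},\qquad \mu=\frac{|\beta|f^2}{d^2\min\{1,n^2d\}}.$$
Fix a compact interval $J\subset(0,\infty)$ containing $[\omega_0,\omega_u]$ in its interior. The response amplitude $Q(\omega)$ is the amplitude of the first harmonic of $x_1$, divided by $f$. Resonances and anti-resonances are the interior local maxima and minima of $Q$ on $J$. We write $N$ for the number of resonances.

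**Theorem 1.** There are $\varepsilon,c_0>0$, depending only on $\omega_0,\delta,J$, with the following property. If $n\ge1$, $d\le\varepsilon$, $\mu\le\varepsilon$ and $\omega\in J$, then (1) has exactly one $2\pi/\omega$-periodic solution with $|\beta|\max_{j,t}x_j^2\le c_0d$. This solution is exponentially stable. Its amplitude $Q$ is real-analytic in $\omega$ and has $N-1$ anti-resonances.

**Theorem 2.** Let $d,\mu\le\varepsilon$, with $\varepsilon$ decreased if necessary.

**(a)** If $n^2d\le\varepsilon$, then $N=n$.

**(b)** If $n^2d\to\infty$ and $nd/\ln n\to0$, then
$$n-N\sim\frac{n^2d}{\pi\delta}\left[\frac{\omega_0}{\ln(n^2d)}+\frac{\omega_u}{\min\{\ln n,\;2\ln(n^2d)\}}\right].\tag{2}$$

**(c)** Let $n\to\infty$, $d\to0$ and $\mu\to0$, and put $\Lambda=\ln(C_*n)-nd/v_*$. If $\limsup\Lambda<0$, then eventually $N=1$. If $\liminf\Lambda>0$, then
$$N\sim\frac{2n}{\pi}\arccos\frac{nd}{v_*\ln(C_*n)}.\tag{3}$$

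For $n=1$ the condition on $\mu$ reads $|\beta|f^2\le\varepsilon d^3$. This is the order at which classical averaging predicts hysteresis.

### 2.1 Theoretical treatment

Rescaling time, we take $\delta=1$. Unless stated otherwise, constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\omega_0$ and $J$. A prime means $d/d\omega$. Define the complex wave number $q=a+i\kappa$, with $0<a<\pi$ and $\kappa>0$, by
$$z(\omega)=\omega^2-\omega_0^2+id\omega=2-2\cos q.$$
With $u=\operatorname{Re}z$ and $s=|\sin q|$,
$$u=2-2\cos a\cosh\kappa,\quad d\omega=2\sin a\sinh\kappa,\quad s^2=\sin^2a+\sinh^2\kappa=\tfrac14|z||4-z|,\quad q'=\frac{z'}{2\sin q}.\tag{4}$$
Hence $\kappa\sin a\asymp d$, $\kappa\le s$ and $\sqrt d\lesssim s\lesssim|z|^{1/2}$. If $0\le u\le4$, then $\sin a\ge\tanh\kappa$ and $s\asymp\sin a$. Otherwise the inequality is reversed and $s\asymp\kappa$. Whenever $\kappa/s$ is small,
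$$q'=a'\big(1+O(\kappa/s)\big),\qquad a'\asymp 1/s\asymp\kappa/d.\tag{5}$$

Let $T_M=\{\omega:Md\le u\le4-Md\}$, with $M$ large and fixed. On $T_M$ we have $\kappa/s\lesssim1/M$, so $a$ is increasing there. The image $a(T_M)$ omits intervals of length $\asymp\sqrt{Md}$ at $0$ and $\pi$. Outside $T_M$ we have $\kappa/s\gtrsim1/M$.

We also need a spacing estimate. For $b_1,b_2\in[0,\pi]$ one has $2|\cos b_1-\cos b_2|\ge4(b_1-b_2)^2/\pi^2$. This gives:

**(S)** Let $\nu_k=2-2\cos b_k$, where the $b_k\in[0,\pi]$ are at least $\pi/n$ apart, and let $x$ be real. After at most two points are removed, the rest can be numbered so that $|\nu_k-x|\gtrsim k^2/n^2$.

### 2.2 Coupled linear oscillators

Let $A$ be the coupling matrix in (1). Its eigenvalues are $\lambda_k=2-2\cos(k\pi/n)$, $0\le k<n$. The entries of its normalized eigenvectors have squares at most $2/n$. Substitution shows that $(A-z)^{-1}e_1$ has components
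$$G_j=-\frac{\cos((n-j+\frac12)q)}{2\sin(q/2)\sin nq}.\tag{6}$$
Put $G=G_1$, $\Phi=G'/G$ and $Y^2=\sum_j|G_j|^2$. Then $G'=z'\sum_jG_j^2$ and $Y^2=\operatorname{Im}G/\operatorname{Im}z$. From (4) and (6),
$$|G_j|\le X:=|z|^{-1/2}\coth n\kappa\lesssim B:=d^{-1/2}+(nd)^{-1},\qquad Y^2\lesssim|G|/d\le X/d.\tag{7}$$
With $b=|\beta|f^2$, the definition of $\mu$ gives $bB^2\lesssim\mu d$.

For $\omega\in J$, let $D$ be the complex disc of radius $cd$ about $\omega$, where $c$ is a small constant. On $D$ the quantities $|z|,s,Y,|G|,\kappa,X$ vary by bounded factors. For the first three this follows from $\operatorname{Im}z\asymp d$ and the eigenvector expansion. For $|G|$, use $|d\ln G/dz|\le1/\operatorname{Im}z$. For $\kappa$, and hence $X$, apply Harnack's inequality to the positive harmonic function $\operatorname{Im}q(z)$.

### 2.3 Coupled Duffing oscillators

Write $x=f\sum_{m\text{ odd}}\xi_me^{-im\omega t}$ and $\mathcal R_m=(A-z(m\omega))^{-1}$. Equation (1) becomes
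$$\xi=\xi^0+y,\qquad y_m=-\beta f^2\mathcal R_m(\xi*\xi*\xi)_m.\tag{8}$$
Here $\xi^0_{\pm1}=\frac12\mathcal R_{\pm1}e_1$, the other $\xi^0_m$ vanish, and $*$ is convolution in $m$ at each site. We solve (8) on $D$, using the norms $\|\xi\|_p=\sum_m\|\xi_m\|_{\ell^p}$ for $p=2,\infty$.

For real $\omega$ and $\lambda\in[0,4]$ we have $|\lambda-z(m\omega)|\gtrsim m^2d$. On $D$ this distance changes by $O(cm^2d)$, hence by a bounded factor. The eigenvector expansion and (S) therefore give
$$\|\mathcal R_m\|_{2\to2}\lesssim\frac1{m^2d},\qquad \|\mathcal R_m\|_{2\to\infty}^2\lesssim\frac1n\Big(\frac1{d^2}+\sum_{k\ge1}\frac1{d^2+k^4/n^4}\Big)\lesssim\frac Bd .$$

On the set $\{\|y\|_2\le Y,\ \|y\|_\infty\le X\}$ we have $\|\xi*\xi*\xi\|_2\lesssim X^2Y$. By (7), the right side of the equation for $y$ then has norms
$$\|\cdot\|_2\lesssim bX^2Y/d\lesssim\mu Y,\qquad\|\cdot\|_\infty\lesssim b(B/d)^{1/2}X^2Y\lesssim\mu X.$$
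Its Lipschitz constant in $\|\cdot\|_2$ is $O(bX^2/d)=O(\mu)$. For small $\mu$ it is thus a contraction of this set. The iterates starting from $y=0$ are analytic in $\omega$ and converge uniformly. For real $\omega$ the limit is a real $C^2$ solution with $|\beta|x_j^2\lesssim\mu d$.

The difference of two solutions obeying $|\beta|x_j^2\le c_0d$ solves the unforced linear equation with an extra diagonal potential bounded by $3c_0d$. The free propagator has norm $O(e^{-dt/2})$, uniformly in $n$. For small $c_0$, Gronwall's inequality gives decay like $e^{-dt/4}$. The same argument applies to the variational equation. This proves uniqueness and stability.

Let $g$ be twice the first component of $\xi_1$, and put $\Psi=g'/g$. Then $Q=|g|$ and $(\ln Q)'=\operatorname{Re}\Psi$. Since $\mathcal R_1$ is symmetric, (8) gives $|g-G|\lesssim bX^2Y^2$. Consequently
$$|\ln(g/G)|\lesssim bX^2Y^2/|G|\lesssim\mu dY^2/|G|\lesssim\mu\qquad\text{on }D.$$
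Cauchy's estimates, together with $|\Phi|\lesssim Y^2/|G|$, yield the following.

**Lemma 1.** On the concentric disc $\frac12D$ we have $|\Psi|\lesssim Y^2/|G|$. Moreover:

1. If $|G'|\gtrsim Y^2$ at $\omega$, then $\Psi/\Phi=1+O(\mu)$ and $(\ln(\Psi/\Phi))'=O(\mu/d)$ at $\omega$.
2. If $n\kappa\ge1$ at $\omega$, then $\Psi-\Phi=O(\mu/|z|)$ on $\frac12D$.

The second statement uses $X^2\asymp1/|z|$, $Y^2/|G|\lesssim1/d$ and $b\le\mu d^2$.

Suppose now that $u\le-Md$ or $u\ge4+Md$. All the numbers $\lambda_k-z$ then have argument within $O(1/M)$ of $0$, respectively $\pi$. The eigenvector expansions of $G$ and $G'$, with Lemma 1, give
$$|\Psi|\asymp Y^2/|G|,\qquad \arg\Psi=O(1/M+d+\mu)\quad\text{or}\quad\pi+O(1/M+d+\mu),\tag{9}$$
respectively. So $Q$ increases at the left end of $J$ and decreases at the right end. Therefore $\operatorname{Re}\Psi$ changes sign $2N-1$ times, and there are $N-1$ anti-resonances. Theorem 1 is proved.

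## 3 Response of the chain for all lengths

We use one observation repeatedly. Let $\theta$ be a continuous argument of $\Psi$ on an interval, and suppose that $\theta'>0$ at every zero of $\operatorname{Re}\Psi$. Then the zeros are simple. There is exactly one for each point of $\pi/2+\pi\mathbb Z$ between the end values of $\theta$.

### 3.1 Very weak damping

We prove Theorem 2(a). By (9), it suffices to consider $-Md\le u\le4+Md$. Take $\varepsilon$ small in terms of $M$.

The polynomials $U_j(z)=\cos((j-\frac12)q)/\cos(q/2)$ satisfy $U_{j+1}=(2-z)U_j-U_{j-1}$, with $U_0=U_1=1$. Differentiating the recurrence gives
$$\frac{dU_j}{dz}=-\sum_{k=1}^{j-1}\frac{\sin((j-k)q)}{\sin q}\,U_k .$$
Within distance $n^{-2}$ of $[0,4]$ we have $|\operatorname{Im}q|\le1/n$, so these coefficients are $O(n)$. Hence $U=(U_1,\dots,U_n)$ satisfies $\|dU/dz\|\lesssim n^2\|U\|$ there. For $W=\sum_jU_j^2$ it follows that
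$$W(z)=\|U(u)\|^2\big(1+O(n^2d)\big),\qquad |W|\asymp\|U(z)\|^2,\qquad W'/W=O(n^2).$$

With $P=\det(A-z)$, formula (6) reads $G_j=U_{n+1-j}/P$. Thus $|G'|\asymp Y^2$ and $\Phi=z'W/(U_nP)$. The polynomial $U_nP$ has $2n-1$ real roots $\nu$: the $\lambda_k$, and the points given by $q=(2k-1)\pi/(2n-1)$, $1\le k<n$. Both families satisfy (S).

By Lemma 1, up to a constant in $\pi\mathbb Z$,
$$\theta=-\sum_\nu\arg(z-\nu)+O(n^2d+\mu),\qquad\theta'=\sum_\nu\frac{d(\omega^2+\omega_0^2+\nu)}{|z-\nu|^2}+O(n^2+\mu/d).$$
If $|u-\nu|\ge Md$ for all $\nu$, then (S) places $\theta$ within $O(1/M+n^2d+\mu)$ of $\pi\mathbb Z$. In that case $\operatorname{Re}\Psi\ne0$. Otherwise the sum in $\theta'$ is $\gtrsim1/(M^2d)$, and $\theta'>0$.

Across the interval, $\theta$ starts near $\pi\mathbb Z$ and increases by $(2n-1)\pi+O(1/M+n^2d+\mu)$. There are thus exactly $2n-1$ simple zeros, and $N=n$. ∎

### 3.2 Separated resonances

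**Lemma 2.** Given $L$, there are $K_1,\varepsilon_1>0$ with the following property. Suppose that $d,\mu\le\varepsilon_1$, and that $n\kappa\le L$ and $ns\ge K_1$ on an interval $I$. Then $\operatorname{Re}\Psi$ has $2n|a(I)|/\pi+O(1)$ zeros in $I$, all simple. The $O(1)$ term is bounded by an absolute constant.

*Proof.* Here constants may depend on $L$. Put $\tau=1/(ns)$, so that $\kappa/s\le L\tau$ and (5) applies. Summing the squares in (6) gives
$$G'=\frac{z'H}{4z\sin^2nq},\qquad \Phi=-\frac{z'H}{8\sin(q/2)\sin nq\,\cos((n-\frac12)q)},\qquad H=2n+\frac{\sin2nq}{\sin q}.$$
Since $H=2n(1+O(\tau))$, we have $|G'|\asymp Y^2$. The factors $H$ and $\sin(q/2)$ have arguments $O(\tau)$ and logarithmic derivatives $O(|q'|/s)=O(\tau/d)$. By Lemma 1,
$$\theta=\pi+\theta_1+\theta_2+O(\tau+d+\mu),\qquad\theta'=\theta_1'+\theta_2'+O\big((\tau+d+\mu)/d\big),$$
where $\theta_1=-\arg\sin nq$ and $\theta_2=-\arg\cos((n-\frac12)q)$.

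Each of these two factors has the form $F=\sin(mq+\alpha)$, with $m\in\{n,n-\frac12\}$ and $\alpha$ real. It lies in the same closed quadrant as $e^{i(\pi/2-ma-\alpha)}$, so $\theta_i=ma+O(1)$ with an absolute constant. Using $|\cot(mq+\alpha)|\le\coth m\kappa$ and (5),
$$\theta_i'=ma'\frac{\sinh2m\kappa}{2|F|^2}+O(\tau/d).$$

At a zero of $\operatorname{Re}\Psi$, one of the $\theta_i$ is at least $\pi/8$ away from $\pi\mathbb Z$. For that factor, $|F|\le3|\operatorname{Im}F|\le3\sinh m\kappa$. Its leading term is then at least $a'/(9\kappa)\gtrsim1/d$, while the other leading term is positive. Hence $\theta'>0$ at every zero. Finally, $\theta=2na+O(1)$. ∎

**Corollary.** If $n^2d$ stays bounded while $n\to\infty$ and $\mu\to0$, then $N=n+O(1)$.

*Proof.* By Theorem 2(a) we may assume $n^2d\asymp1$. Choose $M$ so large that Lemma 2, with $L=1$, applies on $T_M$. It gives $2n+O(1)$ simple zeros there. By (9), only the windows $|u|\le Md$ and $|u-4|\le Md$ remain.

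On each window, $Y^2/|G|$ varies by a bounded factor. The function $\operatorname{Re}\Psi$ extends analytically to a neighbourhood of width $\asymp d$, as $\frac12(\Psi(\omega)+\overline{\Psi(\bar\omega)})$. By Lemma 1 and (9), this extension is bounded by a constant times its modulus at the outer endpoint. After rescaling by $d$, Jensen's formula bounds its number of zeros in the window by a constant. ∎

### 3.3 Overlapping resonances

With $w=e^{2inq}$, formula (6) becomes
$$G=G_\infty\frac{1+we^{-iq}}{1-w},\qquad G_\infty=\frac{ie^{iq/2}}{2\sin(q/2)},$$
where $G_\infty$ is the response of the semi-infinite chain. Define
$$\Phi_\infty=\frac{G_\infty'}{G_\infty}=\frac{iq'}2-\frac{z'}{2z},\qquad R=\frac{inz'e^{i(2n-1/2)q}}{\sin(q/2)}.$$
Differentiation gives the exact identity
$$\Phi-\Phi_\infty=\frac{R}{(1-w)(1+we^{-iq})}\left[1-\frac{1-w}{2n(1+e^{iq})}\right].$$
Since $|1+e^{iq}|\gtrsim s\ge\kappa$, Lemma 1 shows that if $n\kappa\ge L$ at $\omega$, with $L$ large, then
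$$\Psi=\Phi_\infty+R\big(1+O(1/L)\big)+O(\mu/|z|)\qquad\text{on }\tfrac12D.\tag{10}$$

**The background slope.** From (4),
$$-2\operatorname{Re}\Phi_\infty=\frac{\omega(2u+d^2)}{|z|^2}+\kappa',\qquad\kappa'=\frac{d\sin a\cosh\kappa-2\omega\cos a\sinh\kappa}{2s^2}.\tag{11}$$
Call the interval $|u|\le\omega_0d/2$ the *core*. Outside it, the first term in (11) has the sign of $u$ and size $\asymp1/|z|$. For the second term there are three cases.

- If $u<0$, then $\cos a>0$. Thus $\kappa'$ is a negative term of size $O(\kappa/s^2)=O(1/|z|)$, plus $O(\sqrt d)$.
- If $0<u\le3$, then $\kappa'=O(d/s^3)=O(\sqrt d/|z|)$.
- If $u\ge3$, then $\kappa'>0$ and $\kappa'\asymp\kappa/s^2$.

Therefore, outside the core,
$$\operatorname{sgn}\operatorname{Re}\Phi_\infty=-\operatorname{sgn}u,\qquad S:=|\operatorname{Re}\Phi_\infty|\asymp\frac1{|z|}+\frac\kappa{s^2}.\tag{12}$$
Inside the core, $q''=O(s^{-3})$ gives
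$$(\operatorname{Re}\Phi_\infty)'=\frac{2\omega^2(u^2-d^2\omega^2)}{|z|^4}+O(d^{-3/2}),\tag{13}$$
which is negative and of size $\asymp d^{-2}$.

Outside the core, define $\rho=|R|/S$. This ratio compares the slope due to the reflection with the background slope. Since $|R|\asymp n|z|^{-1/2}e^{-2n\kappa}$, treating $u\le3$ and $u\ge3$ separately gives
$$ns\,e^{-2n\kappa}\lesssim\rho\lesssim n\kappa\,e^{-2n\kappa}(s/\kappa)^2.\tag{14}$$

Fix a large $M$ and write $T=T_M$.

**Proposition.** Given $0<\eta<\frac12$, there are $K,\varepsilon_2>0$ such that the following holds for $n^2d\ge K$ and $d,\mu\le\varepsilon_2$. Outside $T$, the function $\operatorname{Re}\Psi$ has exactly one zero, which is simple and lies in the core. On any interval $I\subset T$ it has:

1. no zero, if $\rho\le1-\eta$ on $I$;
2. $2n|a(I)|/\pi+O(1)$ zeros, all simple, if $\rho\ge1+\eta$ on $I$;
3. $O(n|a(I)|+1)$ zeros in every case.

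The implied constants do not depend on $\eta$.

*Proof.* Choose $L$ large, then $K$ large and $\varepsilon_2$ small, and put $\sigma=1/L+\mu$. Note that $ns\gtrsim\sqrt K$. By (14), $n\kappa\le L$ implies $\rho\ge2$. Also by (14), $\rho\ge\frac12$ implies $\kappa/s\le1/L$. In particular, $\rho<\frac12$ outside $T$ and the core.

Where $\rho\le1-\eta$, equations (10) and (12) give
$$\operatorname{Re}\Psi=\operatorname{Re}\Phi_\infty+\operatorname{Re}R+O(\sigma S).$$
This has the sign of $-u$, which proves statement 1.

In the core, $\kappa\asymp s\asymp\sqrt d$, so $|R|\lesssim d^{-1}(n\sqrt d)e^{-c'n\sqrt d}$ on $D$ for a constant $c'>0$. By (10), (13) and Cauchy's estimate, $\operatorname{Re}\Psi$ has negative derivative there. It has opposite signs at the two ends. This proves the assertion about the complement of $T$.

The set $\{\kappa\le\kappa_0\}$ is given by
$$\frac{(u-2)^2}{\cosh^2\kappa_0}+\frac{d^2\omega^2}{\sinh^2\kappa_0}\le4.$$
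This inequality is convex in $\omega^2$, so $\{n\kappa\le L\}$ is an interval. Lemma 2 proves statements 2 and 3 on that interval. At most two further pieces of $I$ remain, and on them $n\kappa\ge L$.

Take a point $\omega$ of such a piece with $\rho\ge\frac12$. Consider complex $h$ with
$$|h|\le\frac1{na'}\asymp\frac sn\asymp\frac d{n\kappa}.$$
This disc lies in $\frac12D$. From (5) and $q''=O(s^{-3})$,
$$R(\omega+h)=R(\omega)e^{2ina'h}\big(1+O(1/L)\big).$$
Moreover $\Phi_\infty'=O(s^{-3}+|z|^{-2})$, so $\Phi_\infty$ varies on the disc by
$$O\Big(\frac1{ns^2}+\frac{s}{n|z|^2}\Big)=O(S/L).$$
Insert these bounds in (10), and put $t=2na'h$ and $\varphi=\arg R(\omega)$. Cauchy's estimates give, in the $C^2$ norm on $-1\le t\le1$,
$$\frac{\operatorname{Re}\Psi(\omega+h)}{|R(\omega)|}=-\frac1{\rho(\omega)}+\cos(\varphi+t)+O(\sigma).\tag{15}$$

On $|t|\le\frac12$, one of $|\sin(\varphi+t)|$ and $|\cos(\varphi+t)|$ stays above $\frac14$. By Rolle's theorem there are at most two zeros in this window. Every zero has $\rho\ge\frac12$, so statement 3 follows.

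Finally, suppose that $\rho\ge1+\eta$. The continuous phase satisfies $\varphi=2na+O(1)$ and $\varphi'>0$. By (15), $\operatorname{Re}\Psi$ has sign $(-1)^k$ where $\varphi=k\pi$. At a zero, $|\cos\varphi|\le(1+\eta)^{-1}+O(\sigma)$, so the derivative is nonzero and has the sign of $-\sin\varphi$. Each passage of $\varphi$ through $(k\pi,(k+1)\pi)$ therefore contains exactly one zero. This proves statement 2. ∎

It remains to locate the level $\rho=1$. Let
$$\Omega(a)=\sqrt{\omega_0^2+2-2\cos a},\qquad v(a)=\frac{\sin a}{\Omega(a)}$$
be the dispersion relation and the group velocity. On $T$ we have $\kappa^2\lesssim d$, $|z|\asymp a^2$ and $\omega=\Omega(a)+O(\kappa^2)$. Equations (4) and (12) give
$$2n\kappa=\frac{nd}{v(a)}\big(1+O(\kappa^2)\big),\qquad\rho\asymp\frac{na\,e^{-2n\kappa}}{1+d/(\pi-a)^3}.\tag{16}$$
When $a$ stays in a compact subset of $(0,\pi)$, both $\kappa$ and $\kappa'$ are $O(d)$. Then (11) gives the sharper formula
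$$\rho=8n\sin(a/2)\,e^{-2n\kappa}\big(1+O(d)\big).\tag{17}$$

### 3.4 Loss of resonances at the band edges

We prove Theorem 2(b), using the Proposition with $\eta=\frac14$. Treat the two halves of $T$ together, with the following notation.

| Half | $y$ | $\omega_e$ | $h(y)$ | $l$ |
|---|---|---|---|---|
| $a\le\pi/2$ | $a$ | $\omega_0$ | $\ln(ny)$ | $\ln(n^2d)$ |
| $a\ge\pi/2$ | $\pi-a$ | $\omega_u$ | $\min\{\ln n,\ln(ny^3/d)\}$ | $\min\{\ln n,2\ln(n^2d)\}$ |

By (16),
$$\ln\rho=h(y)-(1+o(1))\,\frac{nd}{v}+O(1).$$
Here $h$ is nondecreasing, $v\asymp y$, and $v\sim y/\omega_e$ as $y\to0$.

Set $y_e=nd\,\omega_e/l$. Since $l\le2\ln(n^2d)$, we have $y_e/\sqrt d\to\infty$. Also $y_e\to0$: either $n^2d\ge\sqrt n$ and $l\ge\frac12\ln n$, or $nd\le n^{-1/2}$. Substitution gives $h(y_e)=l+O(\ln l)$.

Fix $0<t<1$. For $y\le(1-t)y_e$,
$$\ln\rho\le l\Big(1-\frac1{1-t}+o(1)\Big)\to-\infty.$$
For $(1+t)y_e\le y\le\pi/2$,
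$$\ln\rho\ge l\Big(1-\frac1{1+t}+o(1)\Big)\to+\infty.$$
Let $\Sigma$ be the sum of the two values of $y_e$. The Proposition gives
$$2N-1=\frac{2n}\pi(\pi-\Sigma)+O(tn\Sigma+1).$$
Since $n\Sigma\to\infty$ and $t$ is arbitrary, $n-N\sim n\Sigma/\pi$. Restoring $\delta$ gives (2). ∎

### 3.5 The arccosine law and the single resonance

With $\alpha=\omega_0^2+2$, the equation $v(a)=\gamma$ reads
$$\cos^2a-2\gamma^2\cos a+\alpha\gamma^2-1=0.$$
Its discriminant shows that $\max v=v_*$, attained at the point $a_*$ with $\cos a_*=v_*^2$. Thus $8\sin(a_*/2)=C_*$ and $\Omega(a_*)=\sqrt{\omega_0\omega_u}$.

For $0<\gamma<v_*$, the two roots $a_1<a_2$ satisfy
$$\cos a_1\cos a_2=\alpha\gamma^2-1,\qquad\sin a_1\sin a_2=\gamma^2\Omega(a_1)\Omega(a_2)=\gamma^2\omega_0\omega_u.$$
Adding gives $\cos(a_2-a_1)=2\gamma^2/v_*^2-1$. Therefore
$$\{a:v(a)\ge\gamma\}\ \text{ is an interval of length }\ 2\arccos(\gamma/v_*).\tag{18}$$

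We now prove Theorem 2(c). Put $\ell=\ln(C_*n)$. Passing to subsequences, we may assume $nd/\ell\to\gamma\in[0,\infty]$.

If $\gamma=0$, then $N\sim n$ by part (b) and the Corollary. This is (3).

If $\gamma>0$, then $n^2d\to\infty$. By (16), $\rho\to0$ uniformly on $\{v\le\gamma_1\}$ for each $\gamma_1<\gamma$. When $\gamma>v_*$, this covers all of $T$, and the Proposition gives $N=1$. When $\gamma\le v_*$, we have $nd^3\to0$. On $\{v\ge\gamma/2\}$, equations (16) and (17) then give
$$\ln\rho=\ln\big(8n\sin(a/2)\big)-\frac{nd}{v(a)}+o(1).\tag{19}$$

If $0<\gamma<v_*$, then (19) shows that $\rho\to\infty$ on $\{v\ge\gamma_2\}$ for each $\gamma_2>\gamma$. Apply the Proposition and (18), and let $\gamma_1,\gamma_2\to\gamma$. This gives (3).

If $\gamma=v_*$, only an arbitrarily small neighbourhood of $a_*$ matters. Given $\eta$, choose it so that eventually
$$|\ln\rho-\ell+nd/v(a)|\le\eta$$
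there. If $\limsup\Lambda<0$ and $\eta$ is small, then $\rho\le1-\eta$ throughout $T$. Hence $N=1$.

If instead $\liminf\Lambda>0$, then
$$\rho\ge1+\eta\ \text{ on }\Big\{v\ge\frac{nd}{\ell-3\eta}\Big\},\qquad\rho\le1-\eta\ \text{ off }\Big\{v\ge\frac{nd}{\ell+3\eta}\Big\}.$$
By (18), these two intervals have lengths
$$2\arccos\Big(1-\frac{\Lambda\mp3\eta}{\ell\mp3\eta}\Big)=2\arccos\Big(1-\frac\Lambda\ell\Big)\big(1+O(\eta/\Lambda)+o(1)\big).$$
Furthermore $n\arccos(1-\Lambda/\ell)\gtrsim n/\sqrt\ell\to\infty$. Since $\mu\to0$, the Proposition applies for every $\eta$. Letting $\eta\to0$ gives (3). ∎

Solving $\Lambda=0$ for large $n$ gives the critical length
$$n_c=\frac{v_*}d\Big(\ln\frac1d+\ln\ln\frac1d+\ln(C_*v_*)+o(1)\Big).$$
Let $d\to0$ and $|\beta|f^2/d^2\to0$. For each fixed $t>0$, a chain of length $n_c+t/d$ eventually has one resonance. For a chain of length $n_c-t/d$, the number of resonances tends to infinity.

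For the values $\omega_0=\delta=1$, $d=0.05$ used in [3], the equation $\Lambda=0$ gives $n\approx71$. That paper reports visible modulation for $20\le n\le40$ and weak modulation at $n=60$. This comparison is only indicative, because its forcing corresponds to $\mu=4$, which our theorems do not cover.

## 4 Conclusion

For weak forcing, the rule of $n$ resonances and $n-1$ anti-resonances holds for the full Duffing chain when $n^2d$ is small, and $n^{-2}$ is the sharp order of the damping. Peaks are first lost at the two band edges, at the rate (2). When $nd$ is of order $\ln n$, the surviving secondary peaks asymptotically fill the part of the band where the group velocity exceeds $nd/\ln n$. The last of them disappear near the frequency $\sqrt{\omega_0\omega_u}$ at the length $n_c$, leaving one resonance near $\omega_0$.

We have not determined the exact value of $n^2d$ at which the first peak is lost, nor the count in the narrow window $\Lambda\to0$. The undriven oscillators and the hysteretic regime of large $\mu$ also remain open.
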